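\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\newtheorem{claim}[definition]{Claim}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fr}{{}^\frown}
\newcommand{\uhr}{\restriction}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Sing}{\mathrm{Sing}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}

\title[Finite-dimensional diamonds]{Finite-dimensional diamond principles at a weakly compact cardinal}
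\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that weak compactness yields exact guessing once the guesses are indexed by finite tuples. Under GCH, a weakly compact cardinal $\theta$ carries, over every stationary set, an array that guesses each subset of $\theta$ on a set of pairs that is positive for the Fubini square of the nonstationary ideal. By a theorem of Woodin, the dimension cannot be lowered to one. Some finite dimension suffices whenever the gap between $\beta$ and $2^\beta$ is bounded by a canonical function on the stationary set. We also show that at an inaccessible non-Mahlo cardinal below which global square holds, diamond is equivalent to diamond on any prescribed cofinality. Finally, we answer part of a question of Ben-Neria and Zhang by separating the approximating diamond on the regulars from the one on the singulars.
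\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a stationary subset of a regular uncountable cardinal $\theta$. Jensen's principle $\diamondsuit(T)$ \cite{Jensen} asks for sets $a_\beta\subset\beta$, $\beta\in T$, such that every $X\subset\theta$ satisfies $X\cap\beta=a_\beta$ stationarily often. At successor cardinals above $\omega_1$, Shelah \cite{Shelah} proved that $\diamondsuit(\theta)$ is equivalent to $\theta^{<\theta}=\theta$.

At inaccessible cardinals, the main sources of diamond sequences are compactness properties. Jensen and Kunen \cite{JensenKunen} obtained $\diamondsuit(\Reg^\theta)$ at subtle cardinals, where $\Reg^\theta$ is the set of regular cardinals below $\theta$. Goldberg \cite{Goldberg} obtained diamond at every inaccessible above a strongly compact cardinal. In the other direction, Woodin used Radin forcing to make $\diamondsuit(\theta)$ fail at a Mahlo cardinal; see \cite{BenNeria,BZRadin,Golshani} for extensions and \cite{Zeman} for a lower bound on the consistency strength. Woodin also showed that $\diamondsuit(\Reg^\theta)$ can fail at a weakly compact cardinal in the presence of GCH; see \cite{Hauser,DH}. Two central problems, both recorded in \cite{BZ}, are whether weak compactness implies $\diamondsuit(\theta)$ and whether GCH implies it at an inaccessible $\theta$.

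The work closest to ours is that of Ben-Neria and Zhang \cite{BZ}. Given an increasing sequence of cardinals $\vec\lambda=\la\lambda_\beta:\beta<\theta\ra$ below $\theta$, their \emph{approximating diamond} $\diamondsuit_{\vec\lambda}(S)$ asks for functions $g_\delta\in\prod_{\beta<\delta}\lambda_\beta$, $\delta\in S$, such that each $f\in\prod_{\beta<\theta}\lambda_\beta$ satisfies $g_\delta\not<^*f\uhr\delta$ for stationarily many $\delta\in S$. When $\cf(\delta)>\omega$, the relation $<^*$ is domination on a club. They proved $\diamondsuit_{\vec\lambda}(\Reg^\theta)$ at every weakly compact cardinal. For $\vec\beth=\la2^\beta:\beta<\theta\ra$ and under GCH, they converted the approximating diamond into exact guessing on the set $\Sing^\theta_{>\omega}$ of singular ordinals of uncountable cofinality. However, weak compactness supplies the approximations at regular points, and there Woodin's theorem rules out a conversion into $\diamondsuit(\Reg^\theta)$.

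Our main result is that weak compactness nevertheless gives exact guessing, in a higher dimension. We identify $s\in[\theta]^n$ with its increasing enumeration $\la s_0,\dots,s_{n-1}\ra$. Throughout, inaccessible means strongly inaccessible.

\begin{definition}\label{def:null}
Let $\delta$ be inaccessible. A set $A\subset[\delta]^1$ is \emph{null in $\delta$} if it is nonstationary. A set $A\subset[\delta]^{n+1}$ is \emph{null in $\delta$} if there is a club $C\subset\delta$ such that for every inaccessible $\varepsilon\in C$, the set
\[
A_\varepsilon=\{s\in[\varepsilon]^n: s\fr\varepsilon\in A\}
\]
is null in $\varepsilon$. A set that is not null is \emph{positive}.
\end{definition}

\begin{definition}\label{def:diamond}
Let $\theta$ be inaccessible, $T,S\subset\theta$ and $2\leq n<\omega$. A \emph{list} is a sequence $x=\la x_\beta\subset\beta:\beta\in T\ra$. The principle $\diamondsuit^n(T,S)$ asserts that there is an array $\la a_s\subset s_0: s\in[\theta]^n\ra$ such that for every list $x$, the set
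\[
\{s\in[\theta]^n: s_0\in T,\ s_{n-1}\in S,\ a_s=x_{s_0}\}
\]
is positive in $\theta$.
\end{definition}

The lists $\la X\cap\beta:\beta\in T\ra$ are a special case; in general no coherence is required. In the language of parametrized diamonds \cite{MHD}, the approximating diamond corresponds to $\mathfrak b$, while $\diamondsuit^2$ corresponds to $\mathrm{non}(\mathcal M)$.

For $\tau<\theta^+$, fix an injection $e:\tau\to\theta$ and let $h_\tau(\beta)=\otp\{\xi<\tau:e(\xi)<\beta\}$. This is the $\tau$-th \emph{canonical function}; modulo a club it does not depend on $e$. For instance, we may take $h_k(\beta)=k$ for finite $k$, and $h_\theta(\beta)=\beta$. Recall that $S\subset\theta$ is a \emph{weakly compact set} if every $\Pi^1_1$ sentence true in a structure $(V_\theta,\in,A)$ is true in $(V_\delta,\in,A\cap V_\delta)$ for some $\delta\in S$.

\begin{theorem}\label{thm:main}
Suppose that $\theta$ is weakly compact, $S\subset\theta$ is a weakly compact set, and $T\subset\theta$ is a stationary set of cardinals. Suppose that for some $\tau<\theta^+$,
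\[
2^\beta\leq\beta^{+h_\tau(\beta)}\quad\text{for all }\beta\in T.
\]
Then $\diamondsuit^n(T,S)$ holds for some $n<\omega$. If $\tau$ is finite, then one can take $n\leq\tau+1$.
\end{theorem}

\begin{corollary}\label{cor:GCH}
Assume GCH. Let $\theta$ be weakly compact and $T\subset\theta$ stationary. There is an array $\la a_{\beta,\delta}:\beta<\delta<\theta\ra$ such that for every $X\subset\theta$, there are stationarily many inaccessible $\delta<\theta$ for which
\[
\{\beta\in T\cap\delta: a_{\beta,\delta}=X\cap\beta\}
\]
is stationary in $\delta$.
\end{corollary}

The one-dimensional form of this conclusion is $\diamondsuit(T)$. So Woodin's model, with $T=\Reg^\theta$, shows that the dimension in Corollary \ref{cor:GCH} is optimal.

Our other results concern moving a guessing sequence from one set to another. Question 7.2 of \cite{BZ} asks whether diamond on the regular cardinals implies diamond on the singular ordinals. We prove a transfer theorem of this kind at non-Mahlo cardinals. Write $S^\theta_\mu=\{\gamma<\theta:\cf(\gamma)=\mu\}$.

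\begin{theorem}\label{thm:transfer}
Suppose that $\theta$ is inaccessible and not Mahlo, and that global square holds below $\theta$. Then for every infinite regular $\mu<\theta$, the principles $\diamondsuit(\theta)$ and $\diamondsuit(S^\theta_\mu)$ are equivalent.
\end{theorem}

Question 7.1 of \cite{BZ} asks whether $\diamondsuit_{\vec\lambda}(\Reg^\theta)$ implies $\diamondsuit_{\vec\lambda}(\Sing^\theta_{>\omega})$, either outright or under further hypotheses. The outright implication is false.

\begin{theorem}\label{thm:separate}
Assume GCH, and let $\theta$ be a limit of supercompact cardinals with $o(\theta)\geq\theta$. In a cofinality preserving extension, $\theta$ is inaccessible and there is a sequence $\vec\lambda$ such that $\diamondsuit_{\vec\lambda}(\Reg^\theta)$ holds and $\diamondsuit_{\vec\lambda}(\Sing^\theta_{>\omega})$ fails.
\end{theorem}

These results fall short of deciding the two central problems above. They also do not decide Question 7.2 of \cite{BZ} as stated, since it concerns Mahlo cardinals.

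The paper is arranged as follows.
\begin{enumerate}
\item Section \ref{sec:WC} proves Theorem \ref{thm:main} and compares $\diamondsuit^2$ with the approximating diamond.
\item Section \ref{sec:transfer} proves Theorem \ref{thm:transfer} by means of walks.
\item Section \ref{sec:separate} proves Theorem \ref{thm:separate}.
\item Section \ref{sec:questions} lists some open questions.
\end{enumerate}

\section{Guessing at a weakly compact cardinal}\label{sec:WC}

Fix an inaccessible cardinal $\theta$ and a stationary set $T\subset\theta$ of infinite cardinals. We start with $2^\beta$ candidates for the value of a list at $\beta$, and repeatedly pay one dimension to lower the number of candidates. Each reduction uses the minimal counterexample argument of \cite[Theorem 2.9]{BZ}, which descends from \cite{JensenKunen}. To make the reduction repeatable, we compare functions modulo the filter generated by the successes of the previous round.

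\subsection{Slaloms}

For sets $A_i\subset[\delta]^n$, $i<\delta$, let
\[
\nabla_{i<\delta}A_i=\{s\in[\delta]^n:\exists i<s_0\ (s\in A_i)\}.
\]
Clearly a subset of a null set is null.

\begin{lemma}\label{lem:normal}
If $\delta$ is inaccessible and each $A_i\subset[\delta]^n$ is null in $\delta$, then so is $\nabla_{i<\delta}A_i$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $\delta$ at once. The case $n=1$ is the normality of the club filter. In dimension $n+1$, let the club $C_i$ witness that $A_i$ is null. If $\varepsilon$ is an inaccessible in the diagonal intersection of the $C_i$, then $(\nabla_{i<\delta}A_i)_\varepsilon=\nabla_{i<\varepsilon}(A_i)_\varepsilon$, which is null in $\varepsilon$ by induction.
\end{proof}

Let $\Gamma$ be G\"odel's pairing function. For $\beta\in T$, $a\subset\beta$ and $i<\beta$, the \emph{$i$-th section} of $a$ is $(a)_i=\{\alpha<\beta:\Gamma(i,\alpha)\in a\}$. The \emph{join} of lists $\la x^i:i<\theta\ra$ is the list $x$ determined by
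\[
(x_\beta)_i=x^i_\beta\qquad(\beta\in T,\ i<\beta).
\]
Shorter sequences are joined after padding them with lists of empty sets. A \emph{list on $\delta$} is a sequence $\la x_\beta\subset\beta:\beta\in T\cap\delta\ra$.

\begin{definition}
An \emph{$n$-slalom} is a sequence $\cA=\la\cA_s:s\in[\theta]^n\ra$ such that $\cA_s=\emptyset$ when $s_0\notin T$, and otherwise $\cA_s$ is a subset of $P(s_0)$ closed under sections. For a list $x$ on $\delta\leq\theta$, put
\[
H^\cA_\delta(x)=\{s\in[\delta]^n:s_0\in T\text{ and }x_{s_0}\in\cA_s\}.
\]
We call $\cA$ \emph{full} if $H^\cA_\theta(x)$ is positive in $\theta$ for every list $x$. It is \emph{supported on $S$} if $\cA_s=\emptyset$ whenever $s_{n-1}\notin S$.
\end{definition}

If $x$ is the join of the lists $x^i$, then closure under sections gives
\begin{equation}\label{eq:join}
s\in H^\cA_\theta(x)\text{ and }i<s_0\quad\Longrightarrow\quad s\in H^\cA_\theta(x^i).
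\end{equation}

\begin{lemma}\label{lem:pigeon}
Let $\cA$ be a full $n$-slalom, and let $p$ be a function with $p(s)<s_0$ for all $s\in[\theta]^n$ such that $s_0\in T$. Then for some $i<\theta$, the slalom obtained by replacing $\cA_s$ with $\emptyset$ whenever $p(s)\neq i$ is full.
\end{lemma}

\begin{proof}
Otherwise, choose for each $i<\theta$ a list $x^i$ such that
\[
N_i=\{s\in H^\cA_\theta(x^i):p(s)=i\}
\]
is null, and let $x$ be the join of these lists. By \eqref{eq:join}, $H^\cA_\theta(x)\subset\nabla_{i<\theta}N_i$. By Lemma \ref{lem:normal}, this contradicts the fullness of $\cA$.
\end{proof}

The next lemma adapts Kunen's proof that $\diamondsuit^-$ implies $\diamondsuit$ \cite{Kunen}.

\begin{lemma}\label{lem:select}
Let $n\geq2$. If there is a full $n$-slalom $\cA$, supported on $S$, with $|\cA_s|\leq s_0$ for all $s$, then $\diamondsuit^n(T,S)$ holds.
\end{lemma}

\begin{proof}
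When $\cA_s\neq\emptyset$, write $\cA_s=\{b^i_s:i<s_0\}$ and put $a^i_s=(b^i_s)_i$ for $i<s_0$. In all other cases put $a^i_s=\emptyset$. Suppose that none of the arrays $\la a^i_s:s\in[\theta]^n\ra$, $i<\theta$, witnesses $\diamondsuit^n(T,S)$. Choose lists $x^i$ such that
\[
N_i=\{s\in[\theta]^n:s_0\in T,\ s_{n-1}\in S,\ a^i_s=x^i_{s_0}\}
\]
is null, and let $x$ be their join. If $s\in H^\cA_\theta(x)$, then $s_{n-1}\in S$ and $x_{s_0}=b^i_s$ for some $i<s_0$. For this $i$ we have $a^i_s=(x_{s_0})_i=x^i_{s_0}$. Thus $H^\cA_\theta(x)\subset\nabla_{i<\theta}N_i$ is null, a contradiction.
\end{proof}

\subsection{Lowering the number of candidates}

\begin{lemma}\label{lem:step}
Let $S\subset\theta$ be a weakly compact set and $\cA$ a full $n$-slalom. There is a full $(n+1)$-slalom $\cB$, supported on $S$, such that for every $s\fr\delta\in[\theta]^{n+1}$,
\begin{enumerate}
\item $\cB_{s\fr\delta}\subset\cA_s$, and
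\item if $|\cA_s|>s_0$, then $|\cB_{s\fr\delta}|<|\cA_s|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Inaccessibility is expressed by a $\Pi^1_1$ sentence, so we may assume that $S$ consists of inaccessible cardinals. For each $s\in[\theta]^n$ with $s_0\in T$, fix a bijection $r_s:\cA_s\to|\cA_s|$. Extend it to $P(s_0)$ by giving it the value $0$ outside $\cA_s$.

For an inaccessible $\delta\leq\theta$ and lists $x,y$ on $\delta$, write $y\prec_\delta x$ if there is a list $z$ on $\delta$ such that
\[
\{s\in H^\cA_\delta(z):r_s(y_{s_0})\geq r_s(x_{s_0})\}\text{ is null in }\delta.
\]

\begin{claim}\label{claim:wf}
The relation $\prec_\theta$ is well-founded.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose that $x^{m+1}\prec_\theta x^m$ for all $m<\omega$. Let $z^m$ be a witnessing list and $N_m$ the corresponding null set. Let $z$ be the join of the $z^m$. Members of $T$ are infinite, so $\bigcup_{m<\omega}N_m$ is null by Lemma \ref{lem:normal}. Since $\cA$ is full, there is $s\in H^\cA_\theta(z)\setminus\bigcup_{m<\omega}N_m$. By \eqref{eq:join}, $s\in H^\cA_\theta(z^m)$ for every $m$. Hence $\la r_s(x^m_{s_0}):m<\omega\ra$ is a strictly decreasing sequence of ordinals, which is impossible.
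\end{proof}

By recursion on $\delta\in S$ we choose a list $y^\delta$ on $\delta$. Given $\la y^\varepsilon:\varepsilon\in S\cap\delta\ra$, say that a list $x$ on $\delta$ \emph{escapes at $\delta$} if there is a club $C\subset\delta$ such that
\[
y^\varepsilon\prec_\varepsilon x\uhr\varepsilon\quad\text{for all }\varepsilon\in C\cap S.
\]
If some list escapes at $\delta$, let $y^\delta$ be such a list. Otherwise let $y^\delta$ be arbitrary. Escaping at $\theta$ is defined in the same way.

\begin{claim}\label{claim:escape}
No list escapes at $\theta$.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose otherwise. By Claim \ref{claim:wf}, there is a list $x$ that is $\prec_\theta$-minimal among the lists escaping at $\theta$. Let $C$ be a club witnessing that $x$ escapes. Consider the statement
\begin{quote}
$(*)$\quad $C$ is a club, and no escaping list $y$ satisfies $y\prec x$,
\end{quote}
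over $V_\theta$, with predicates for $T$, $S$, $\cA$, $\la r_s\ra$, $\la y^\varepsilon\ra$, $x$ and $C$.

For $\varepsilon<\theta$, both nullness in $\varepsilon$ and the relation $\prec_\varepsilon$ are uniformly first-order definable over this structure. So each of ``$A$ is null in $\theta$'', ``$y$ escapes at $\theta$'' and ``$y\prec_\theta x$'' is $\Sigma^1_1$, and $(*)$ is $\Pi^1_1$. Moreover, for every inaccessible $\delta<\theta$, the same formulas over $V_\delta$ define the corresponding notions at $\delta$.

Choose $\delta\in S$ to which $(*)$ reflects. Then $C\cap\delta$ is a club in $\delta$, and it witnesses that $x\uhr\delta$ escapes at $\delta$. By construction, $y^\delta$ also escapes at $\delta$. Since $C$ is closed, $\delta\in C\cap S$, and therefore $y^\delta\prec_\delta x\uhr\delta$. This contradicts $(*)$ at $\delta$.
\end{proof}

For $\delta\in S$ and $s\in[\delta]^n$ with $s_0\in T$, let $\cB_{s\fr\delta}$ be the closure under sections of
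\[
\{a\in\cA_s:r_s(a)\leq r_s(y^\delta_{s_0})\}.
\]
Let all other entries of $\cB$ be empty. Clause (1) holds because $\cA_s$ is closed under sections. Suppose that $|\cA_s|>s_0$. Then the displayed set has some cardinality $\nu<|\cA_s|$, and its closure has cardinality at most $\max\{\nu,s_0\}<|\cA_s|$. This gives (2).

To see that $\cB$ is full, fix a list $x$. By Claim \ref{claim:escape}, there are stationarily many $\delta\in S$ with $y^\delta\not\prec_\delta x\uhr\delta$. For each such $\delta$, take $z=x\uhr\delta$ in the definition of $\prec_\delta$. We find that
\[
\{s\in H^\cA_\delta(x\uhr\delta):r_s(x_{s_0})\leq r_s(y^\delta_{s_0})\}
\]
is positive in $\delta$. Each $s$ in this set satisfies $x_{s_0}\in\cB_{s\fr\delta}$. Hence $H^\cB_\theta(x)$ is positive in $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Note that $\tau>0$. Let $e:\tau\to\theta$ be the injection defining $h_\tau$, and use $e\uhr\sigma$ to define $h_\sigma$ for each $\sigma\leq\tau$. With this choice,
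\begin{equation}\label{eq:canonical}
\text{every }k<h_\sigma(\beta)\text{ equals }h_\xi(\beta)\text{ for some }\xi<\sigma\text{ with }e(\xi)<\beta.
\end{equation}
Indeed, take $\xi$ to be the $k$-th element of $\{\xi<\sigma:e(\xi)<\beta\}$. After removing an initial segment of $T$, we may assume that $\min T>\max\{\omega,e(0)\}$.

Say that a slalom $\cA$ has \emph{width $\sigma$} if $|\cA_s|\leq s_0^{+h_\sigma(s_0)}$ whenever $s_0\in T$. Since $T$ is stationary, setting $\cA_{\la\beta\ra}=P(\beta)$ for $\beta\in T$ defines a full $1$-slalom. By hypothesis, it has width $\tau$.

Suppose that $\cA$ is a full $n$-slalom of width $\sigma>0$, and let $\cB$ be given by Lemma \ref{lem:step}. Consider $t=s\fr\delta$ with $\beta=t_0\in T$. We claim that there is $\xi(t)<\sigma$ such that
\[
e(\xi(t))<\beta\quad\text{and}\quad|\cB_t|\leq\beta^{+h_{\xi(t)}(\beta)}.
\]
If $|\cB_t|\leq\beta$, take $\xi(t)=0$. Otherwise, the two clauses of Lemma \ref{lem:step} give
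\[
\beta<|\cB_t|<|\cA_s|\leq\beta^{+h_\sigma(\beta)}.
\]
So $|\cB_t|=\beta^{+k}$ for some $k<h_\sigma(\beta)$, and \eqref{eq:canonical} provides $\xi(t)$.

Apply Lemma \ref{lem:pigeon} to $\cB$ and $p(t)=e(\xi(t))$. As $e$ is injective, the result is a full $(n+1)$-slalom, supported on $S$, of some width $\xi<\sigma$.

Repeat this operation as long as the width is nonzero. The widths decrease, so after $m$ rounds, for some $1\leq m<\omega$, we have a full $(m+1)$-slalom of width $0$ supported on $S$. If $\tau$ is finite, then $m\leq\tau$. Lemma \ref{lem:select} now gives $\diamondsuit^{m+1}(T,S)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GCH}]
Apply Theorem \ref{thm:main}, with $\tau=1$ and $S=\theta$, to the set of infinite cardinals in $T$. Then consider the lists $x_\beta=X\cap\beta$.
\end{proof}

\subsection{Comparison with the approximating diamond}

The following is the counterpart, for regular supports, of the equivalence proved for singular supports in \cite[Theorem 1.5]{BZ}.

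\begin{proposition}\label{prop:equiv}
Let $S\subset\theta$ be a stationary set of inaccessible cardinals, and let $T$ be the set of all infinite cardinals below $\theta$. Then $\diamondsuit^2(T,S)$ implies $\diamondsuit_{\vec\beth}(S)$. Under GCH the two principles are equivalent.
\end{proposition}

\begin{proof}
Fix bijections $r_\beta:P(\beta)\to2^\beta$ for $\beta\in T$. Since $T\cap\delta$ is a club in each $\delta\in S$, the values of functions outside $T$ are irrelevant.

Given a $\diamondsuit^2(T,S)$-array, put $g_\delta(\beta)=r_\beta(a_{\la\beta,\delta\ra})$. For $f\in\prod_{\beta<\theta}2^\beta$, consider the list $x_\beta=r_\beta^{-1}(f(\beta))$. For stationarily many $\delta\in S$, the functions $g_\delta$ and $f$ agree on a stationary subset of $\delta$, and so $g_\delta\not<^*f\uhr\delta$.

Conversely, assume GCH and let $\la g_\delta:\delta\in S\ra$ witness $\diamondsuit_{\vec\beth}(S)$. For $\delta\in S$ and $\beta\in T\cap\delta$, let $\cA_{\la\beta,\delta\ra}$ be the closure under sections of $\{a\subset\beta:r_\beta(a)\leq g_\delta(\beta)\}$, and let the other entries be empty. By GCH, $|\cA_{\la\beta,\delta\ra}|\leq\beta$. Given a list $x$, apply the approximating diamond to $f(\beta)=r_\beta(x_\beta)$ to see that $H^\cA_\theta(x)$ is positive. Thus $\cA$ is full, and Lemma \ref{lem:select} applies.
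\end{proof}

\section{Transferring diamond between cofinalities}\label{sec:transfer}

For a set of ordinals $C$, let $\acc(C)$ be the set of $\gamma\in C$ with $\sup(C\cap\gamma)=\gamma>0$. \emph{Global square below $\theta$} \cite{Jensen} provides, for each singular limit ordinal $\kappa<\theta$, a club $c_\kappa\subset\kappa$ of order type less than $\kappa$, such that every $\gamma\in\acc(c_\kappa)$ is singular and satisfies $c_\gamma=c_\kappa\cap\gamma$.

We use Kunen's theorem \cite{Kunen} in the following form. If $S\subset\theta$ is stationary, $\diamondsuit(S)$ fails, and $\cA_\gamma\subset P(\gamma)$ has size at most $|\gamma|$ for each $\gamma\in S$, then there are $X\subset\theta$ and a club $D$ such that $X\cap\gamma\notin\cA_\gamma$ for all $\gamma\in D\cap S$.

The proof below builds a sequence of counterexamples, each defeating guesses made from the earlier ones. This idea is taken from Shelah \cite{Shelah}. We combine it with Todorcevic's number-of-steps function \cite{Todorcevic}, so that each new counterexample controls one more step of a walk.

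\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Only the forward implication requires proof. Assume that $\diamondsuit(\theta)$ holds and $\diamondsuit(S^\theta_\mu)$ fails.

Since $\theta$ is inaccessible and not Mahlo, there is a club $E\subset\theta$ consisting of singular strong limit cardinals greater than $\mu$. For $\kappa\in E$, define $C_\kappa\subset E\cap\kappa$ as follows.
\begin{itemize}
\item If $\kappa=\min E$, then $C_\kappa=\emptyset$.
\item If $E\cap\kappa$ has a maximum $\kappa^-$, then $C_\kappa=\{\kappa^-\}$.
\item If $\kappa\in\acc(E)$ and $c_\kappa\cap E$ is unbounded in $\kappa$, then $C_\kappa=c_\kappa\cap E$.
\item In the remaining case $\kappa\in\acc(E)$ and $\cf(\kappa)=\omega$. Let $C_\kappa$ be a cofinal subset of $E\cap\kappa$ of order type $\omega$.
\end{itemize}
Then $|C_\kappa|<\kappa$, and
\begin{equation}\label{eq:coherent}
\text{if }0<\gamma\leq\kappa\text{ and }\sup(C_\kappa\cap\gamma)=\gamma,\text{ then }C_\gamma=C_\kappa\cap\gamma.
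\end{equation}
For $\delta\leq\kappa$ in $E$, define $\rho(\delta,\kappa)<\omega$ by recursion on $\kappa$:
\[
\rho(\kappa,\kappa)=0,\qquad\rho(\delta,\kappa)=\rho\bigl(\delta,\min(C_\kappa\setminus\delta)\bigr)+1\quad\text{for }\delta<\kappa.
\]

By $\diamondsuit(\theta)$ and coding, there are sets $d^n_\delta\subset\delta$, for $\delta<\theta$ and $n<\omega$, with the following property. For every sequence $\la X_n:n<\omega\ra$ of subsets of $\theta$, stationarily many $\delta$ satisfy $d^n_\delta=X_n\cap\delta$ for all $n$.

We construct sets $X_n\subset\theta$ and clubs $D_n\subset\theta$ by recursion on $n$. Put
\begin{align*}
S_n&=\{\delta\in E:\forall m<n\ (\delta\in D_m\text{ and }d^m_\delta=X_m\cap\delta)\},\\
F_n(\kappa)&=\{\delta\in S_n:\delta\leq\kappa\text{ and }\rho(\delta,\kappa)\leq n\}\qquad(\kappa\in E).
\end{align*}
We maintain the requirement
\begin{equation}\label{eq:small}
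|F_n(\kappa)|<\mu\quad\text{for all }\kappa\in E.
\end{equation}
It holds for $n=0$, because $F_0(\kappa)=\{\kappa\}$.

Suppose that \eqref{eq:small} holds for $n$. For $\gamma\in E\cap S^\theta_\mu$, let
\[
A_\gamma=\bigcup_{\beta\in C_\gamma}F_n(\beta),\qquad
\cA_\gamma=\Bigl\{\bigcup_{\delta\in a}d^n_\delta:a\subset A_\gamma\Bigr\}.
\]
Then $|A_\gamma|\leq|C_\gamma|\cdot\mu<\gamma$. As $\gamma$ is a strong limit, $|\cA_\gamma|<\gamma$. By Kunen's theorem, we can choose $X_n$ and a club $D_n\subset E$ such that
\begin{equation}\label{eq:evade}
X_n\cap\gamma\notin\cA_\gamma\quad\text{for all }\gamma\in D_n\cap S^\theta_\mu.
\end{equation}

\begin{claim}
Requirement \eqref{eq:small} holds for $n+1$.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose that $|F_{n+1}(\kappa)|\geq\mu$. Let $a$ consist of the first $\mu$ elements of $F_{n+1}(\kappa)$, and let $\gamma=\sup a\leq\kappa$. Then $a\subset\gamma$ and $\cf(\gamma)=\mu$. Since $a\subset D_n$, we have $\gamma\in D_n$.

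For $\delta\in a$, put $\beta(\delta)=\min(C_\kappa\setminus\delta)$. Then $\rho(\delta,\beta(\delta))\leq n$, so $\delta\in F_n(\beta(\delta))$. If $\beta(\delta)\geq\gamma$ for some $\delta\in a$, then the function $\beta(\cdot)$ is constant on $a\setminus\delta$. This gives $a\setminus\delta\subset F_n(\beta(\delta))$, contrary to \eqref{eq:small}. Therefore $\delta\leq\beta(\delta)<\gamma$ for every $\delta\in a$.

It follows that $C_\kappa\cap\gamma$ is unbounded in $\gamma$. By \eqref{eq:coherent}, every $\beta(\delta)$ belongs to $C_\gamma$, and so $a\subset A_\gamma$. As $a\subset S_{n+1}$, we obtain
\[
X_n\cap\gamma=\bigcup_{\delta\in a}d^n_\delta\in\cA_\gamma.
\]
This contradicts \eqref{eq:evade}.
\end{proof}

This completes the recursion. By the choice of the sets $d^n_\delta$, the set $S_\omega=\bigcap_{n<\omega}S_n$ is stationary. Choose $\kappa\in E$ with $|S_\omega\cap\kappa|>\mu$. Every $\delta\in S_\omega\cap\kappa$ belongs to $F_{\rho(\delta,\kappa)}(\kappa)$. Thus $S_\omega\cap\kappa$ is contained in $\bigcup_{n<\omega}F_n(\kappa)$, which has size at most $\mu$ by \eqref{eq:small}. This is a contradiction.
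\end{proof}

\begin{remark}
Global square persists to cofinality preserving extensions. Hence no such extension of a model of global square, in particular no extension by the overlapping extenders forcing of \cite{BZ}, can separate $\diamondsuit(S^\theta_\mu)$ from $\diamondsuit(S^\theta_\nu)$ at an inaccessible non-Mahlo $\theta$.
\end{remark}

\section{Separating $\diamondsuit_{\vec\lambda}(\Reg^\theta)$ from $\diamondsuit_{\vec\lambda}(\Sing^\theta_{>\omega})$}\label{sec:separate}

We use the model of \cite{BZ} and alter the product. The point is that the regular coordinates of a product are negligible at singular ordinals of uncountable cofinality, but not at Mahlo cardinals.

Assume the hypotheses of Theorem \ref{thm:separate}. Laver functions at a cofinal discrete set of supercompact cardinals below $\theta$ give a sequence $\vec E$ of $\theta$ many extenders of length $\theta^+$ that is forcing suitable in the sense of \cite[Section 4]{BZ}. Let $G$ be generic for the version $\mathbb P_{\vec E}$ of Gitik's overlapping extenders forcing defined there. We need only the following properties of the extension.

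\begin{fact}[Ben-Neria and Zhang {\cite[Sections 4--6]{BZ}}]\label{fact:BZ}
In $V[G]$:
\begin{enumerate}
\item cofinalities are preserved, $\theta$ is inaccessible, and each club in $\theta$ has a club subset in $V$;
\item there is an increasing sequence of cardinals $\vec\nu=\la\nu_\beta:\beta<\theta\ra$, cofinal in $\theta$, such that $\diamondsuit_{\vec\nu}(\theta)$ fails;
\item if $U\in V$ is a normal measure on $\theta$, $A\in U$, and $C_\delta$ is a club in $\delta$ for each $\delta\in A$, then there is a club $D\subset\theta$ such that $D\cap\delta\subset C_\delta$ for unboundedly many $\delta\in A$.
\end{enumerate}
\end{fact}

Items (2) and (3) are provided by Proposition 5.4 and Corollary 6.10 of \cite{BZ}, respectively.

\begin{proof}[Proof of Theorem \ref{thm:separate}]
In $V$, for each $i<\theta$, let $S_i$ be the set of inaccessible $\delta\in(i,\theta)$ with $o(\delta)=i$. These sets are pairwise disjoint. Since $o(\theta)\geq\theta$, each $S_i$ belongs to some normal measure $U_i$ on $\theta$. From now on we work in $V[G]$. By Fact \ref{fact:BZ}(1), each $S_i$ is a stationary set of regular cardinals.

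\begin{claim}\label{claim:reflect}
If $Z\subset\theta$ is stationary and $i<\theta$, then $Z\cap\delta$ is stationary in $\delta$ for stationarily many $\delta\in S_i$.
\end{claim}

\begin{proof}[Proof of the Claim]
Otherwise there is a club $C\in V$ such that each $\delta\in S_i\cap C$ carries a club $C_\delta$ disjoint from $Z$. As $S_i\cap C\in U_i$, Fact \ref{fact:BZ}(3) yields a club in $\theta$ disjoint from $Z$, a contradiction.
\end{proof}

Let $R$ be the stationary set of regular uncountable $\beta<\theta$ such that $\nu_\alpha<\beta$ for all $\alpha<\beta$. Define
\[
\lambda_\beta=\begin{cases}\beta&\text{if }\beta\in R,\\ \nu_\beta&\text{otherwise.}\end{cases}
\]
Then $\vec\lambda$ is increasing and cofinal in $\theta$, and $\lambda_\beta\leq\nu_\beta$ for all $\beta$.

We first show that $\diamondsuit_{\vec\lambda}(\Sing^\theta_{>\omega})$ fails. Let $g_\gamma\in\prod_{\beta<\gamma}\lambda_\beta$ be given for $\gamma\in\Sing^\theta_{>\omega}$. By Fact \ref{fact:BZ}(2), there are $f\in\prod_{\beta<\theta}\nu_\beta$ and a club $C$ such that $g_\gamma<^*f\uhr\gamma$ for all $\gamma\in C\cap\Sing^\theta_{>\omega}$. Let $f'$ vanish on $R$ and agree with $f$ elsewhere, so that $f'\in\prod_{\beta<\theta}\lambda_\beta$. Every $\gamma\in\Sing^\theta_{>\omega}$ carries a club of singular ordinals, and $f'=f$ on this club. Hence $g_\gamma<^*f'\uhr\gamma$ for all $\gamma\in C\cap\Sing^\theta_{>\omega}$.

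Next we show that $\diamondsuit_{\vec\lambda}(\Reg^\theta)$ holds. For $\delta\in S_i$ and $\beta\in R\cap(i,\delta)$, put $g_\delta(\beta)=i$. Let all other values of the functions $g_\delta$, $\delta\in\Reg^\theta$, be $0$. Any $f\in\prod_{\beta<\theta}\lambda_\beta$ is regressive on $R$, so it takes a constant value $i$ on some stationary $Z\subset R$. By Claim \ref{claim:reflect}, $Z\cap\delta$ is stationary in $\delta$ for stationarily many $\delta\in S_i$. For each such $\delta$, the functions $g_\delta$ and $f$ agree on $Z\cap\delta$, and thus $g_\delta\not<^*f\uhr\delta$.
\end{proof}

\section{Open questions}\label{sec:questions}

Lemma \ref{lem:step} makes no assumption on cardinal arithmetic. The hypothesis of Theorem \ref{thm:main} is used only to ensure that its iteration terminates.

\begin{question}
Does every weakly compact cardinal $\theta$ satisfy $\diamondsuit^n(\theta,\theta)$ for some $n$?
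\end{question}

\begin{question}
Can $\diamondsuit^2(\theta,\theta)$ fail at a weakly compact $\theta$ such that $2^\beta=\beta^{++}$ for club many $\beta<\theta$? Theorem \ref{thm:main} gives an array of dimension at most three in this case.
\end{question}

\begin{question}
Can global square be omitted from Theorem \ref{thm:transfer}? Does the theorem hold at Mahlo cardinals?
\end{question}

A positive answer to the last question would settle Question 7.2 of \cite{BZ} under global square. The obstacle to our proof is that a walk may pass through an inaccessible $\kappa$, where no club $C_\kappa$ has size less than $\kappa$.

\end{document}
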